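\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{hypo}[theo]{Assumptions}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\C}{\mathcal C}
\newcommand{\A}{\mathcal A}
\newcommand{\T}{\mathcal T}
\newcommand{\LL}{\mathcal L}

\begin{document}
\title{The optimal Malthusian parameter of a size-structured branching process, and when symmetric division attains it}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider a size-structured branching process in which each cell carries $d$ heritable components, such as damage or ribosomes. They follow an arbitrary nonlinear dynamics and determine the elongation rate. At division, size and content are shared between the daughters according to a rule on which selection acts. We compute the supremum of the Malthusian parameter over all rules. It is the smallest growth rate of a homogeneous superadditive Lyapunov function, and it is the same for all division rates that vanish at zero and diverge at infinity. We deduce a necessary and sufficient condition for symmetric division to be optimal in a Darwinian sense. The condition is explicit for a single component, and in any dimension when the components are produced in fixed proportions. We also compute the effect of a weak asymmetry, which at leading order is again independent of the division rate.
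\end{abstract}

\tableofcontents

\section{Introduction}

This paper determines how fast a population of cells can grow when its way of dividing is left to natural selection, and in which cases symmetric division is the best choice. The question comes from experiments on \textit{Escherichia coli}. Two sister cells do not elongate at the same rate \cite{Stewart,Proenca}, and the slower one tends to be the one that received the protein aggregates of its mother \cite{Lindner}. Sisters also differ in size at birth. Following \cite{CRS}, we speak of physiological and morphological asymmetry. Whether such asymmetries are an adaptation is the basic question of the theory of unicellular aging, and models have been proposed in support of both answers \cite{Ackermann,ES,Chao,Clegg}.

Informally, our model is the following. A cell has a size $x$ and contains amounts $y\in\R^d$ of some heritable components. Its composition is $c=y/x$.
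\begin{itemize}
\item Between divisions, the cell elongates at rate $\alpha(c)$ and produces its components at net rate $\sigma(c)$ per unit of size.
\item It divides at a size-dependent rate $B(x)$.
\item At division, size and components are conserved. How they are shared is prescribed by a \emph{division rule}, which may be any measurable function of $(x,y)$.
\end{itemize}
The functions $\alpha$ and $\sigma$ describe the metabolism and are given. The rule is the evolving trait, and its fitness is the Malthusian parameter of the population.

Our starting point is the work of Cloez, Roget and de Saporta \cite{CRS}. There the two daughters have prescribed elongation rates $\alpha_0,\alpha_1$. The authors prove Malthusian behavior and show that, for $B(x)=x$ and fixed $\alpha_0+\alpha_1$, slightly accelerating the larger daughter increases fitness. Other results on the variations of the Malthusian parameter with asymmetry or variability can be found in \cite{Michel,Olivier,RT,DRT}. In these works, differences in elongation rates, when present, are free parameters. In our model a fast daughter has to be paid for by her sister, so that the search for the best rule is meaningful.

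The closest model is that of Lin, Min and Amir \cite{LMA,MA}. It has one protein, cells divide into equal halves upon doubling their size, and the daughters receive fractions $(1\pm a)/2$ of the protein. These authors expand the fitness at $a=0$, obtain a characteristic equation at $a=1$, and locate the best $a$ by interpolation and numerically. Min and Amir also observe numerically that a state-dependent $a$ can beat every constant one, and they mention unequal sizes as a direction for further work. It is well understood that concavity of $\alpha$ favors symmetry, by Jensen's inequality. To our knowledge, neither the optimal fitness nor a necessary and sufficient condition for the optimality of symmetric division was known, even for one component.

We obtain both, in every dimension and for every division rate of the class considered in \cite{CRS}. Theorem~\ref{th:opt} is a min--max formula for the optimal fitness, in which $B$ does not appear. Theorem~\ref{th:crit} is an alternative: either there is a concave reproductive value, and no rule beats symmetric division, or a finite matrix certifies that some rule does. Theorem~\ref{th:explicit} solves this alternative in two general classes of models, and gives exact thresholds for the growth laws of \cite{LMA}. Finally, Theorem~\ref{th:weak} treats the weak asymmetries relevant to \textit{E. coli}. It proves the expansion of \cite{LMA,MA} for all these division rates, all size ratios and any number of components.

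Several ideas come from elsewhere. The formula is of Collatz--Wielandt type; see \cite{CGG} for the growth optimization of positive linear systems. The optimization over a degree of homogeneity is that of Chernoff's theorem for branching random walks \cite{Biggins}. A division splits a composition while preserving its mean, as a signal splits a belief in Bayesian persuasion, where concave envelopes play the same role as here \cite{KG,Ely,LS}. The additional difficulty for cells is that splitting reduces size, so that a lineage cannot split faster than it grows. The superadditive functions of Theorem~\ref{th:opt} account exactly for this constraint.

Two limits should be stated. The optimum is a supremum, and the rules with which we approach it involve large cells and very unequal divisions. Our upper bounds hold for all division mechanisms, but we do not identify the best rule within a restricted family, such as that of \cite{LMA}. Also, the model of \cite{CRS} is not a special case of ours, since the status of its cells is not a conserved quantity.

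Section~\ref{se:main} defines the process and states the results. The min--max formula is proved in Section~\ref{se:opt}, the criteria in Section~\ref{se:crit}, and the expansion for weak asymmetry in Section~\ref{se:weak}.

\section{Definition of the model and main results}\label{se:main}

\subsection{Branching process with inherited content}

Let $\Omega\subset\R^d$ be a nonempty open convex set of viable compositions. The trait $z=(x,y)$ of a cell belongs to the open convex cone
\[
\C=\{x(1,c):\ x>0,\ c\in\Omega\}.
\]
Between divisions it solves
\[
\dot z=F(z):=x\big(\alpha(c),\sigma(c)\big),\qquad\text{so that}\qquad \dot c=f(c):=\sigma(c)-\alpha(c)c .
\]
We write $\Phi_t$ and $\varphi_t$ for the flows of $F$ and $f$. Note that $\Phi_t(rz)=r\Phi_t(z)$ for $r>0$. A cell dies if its composition leaves $\Omega$, that is, at the end of the maximal solution.

A \emph{division rule} is a measurable map $R:\C\to\C$ such that $z-R(z)\in\C$ for all $z$. Cells divide independently at rate $B(x)$, and a cell that divides with trait $z$ is replaced by two cells with traits $R(z)$ and $z-R(z)$.

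\begin{hypo}\label{hyp}\quad
\begin{itemize}
\item[(i)] $B:(0,\infty)\to(0,\infty)$ is continuous, tends to $0$ at $0$ and to $+\infty$ at $+\infty$.
\item[(ii)] $\alpha$ and $\sigma$ are locally Lipschitz, and $\overline\alpha=\sup_\Omega\alpha<\infty$.
\item[(iii)] There is $c_*\in\Omega$ with $f(c_*)=0$ and $\lambda_*:=\alpha(c_*)>0$. We set $z_*=(1,c_*)$.
\end{itemize}
\end{hypo}

These assumptions hold throughout. The first is the one made on $B$ in \cite{CRS}. The last says that a cell can be in balanced growth: $\Phi_t(z_*)=e^{\lambda_*t}z_*$.

Let $Z_t$ be the point measure of the traits alive at time $t$, $N_t$ its total mass, and $\E_z$ the expectation for one ancestor of trait $z$. Up to time $t$, all sizes are at most $xe^{\overline\alpha t}$. Hence $N_t$ is dominated by a Yule process and there is no explosion. The extended generator of the mean semigroup is
\[
\A u(z)=F(z)\cdot\nabla u(z)+B(x)\big(u(R(z))+u(z-R(z))-u(z)\big).
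\]
We define the \emph{fitness} of $R$ by
\[
\lambda(R,z)=\sup_{D\subset\C\text{ compact}}\ \limsup_{t\to\infty}\frac1t\log\E_z[Z_t(D)].
\]
This is the Malthusian parameter whenever the mean semigroup has a Malthusian behavior, but it makes sense for every rule. Lemma~\ref{lem:tight} identifies it with the growth rate of $\E_z[N_t]$ under mild conditions. It also shows that symmetric division, $R(z)=z/2$, has fitness $\lambda_*$ when started from $z_*$.

\subsection{The optimal Malthusian parameter}

\begin{defi}
A \emph{Lyapunov function of degree $q>0$ and rate $\lambda$} is a map $H:\C\to(0,\infty)$ such that
\[
H(rz)=r^qH(z),\qquad H(z)+H(z')\le H(z+z'),\qquad H(\Phi_t(z))\le e^{\lambda t}H(z)
\]
for all $z,z'\in\C$, $r>0$ and all $t\ge0$ for which $\Phi_t(z)$ is defined.
\end{defi}

For smooth $H$ the last condition reads $F\cdot\nabla H\le\lambda H$. In degree one, superadditivity is the same as concavity. One may think of $H$ as a reproductive value. Our first main result is the following.

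\begin{theo}\label{th:opt}
Among the rates of Lyapunov functions there is a smallest one, denoted by $\Lambda$, and it is attained with a degree $q\in[1,\Lambda/\lambda_*]$. For every division rate $B$ and every ancestor $z\in\C$,
\[
\sup_R\lambda(R,z)=\Lambda .
\]
\end{theo}

Thus the best achievable fitness depends only on the metabolism. The degree measures the price of size: dividing in proportions $\theta$ and $1-\theta$ without changing compositions multiplies $H$ by $\theta^q+(1-\theta)^q$. In general one cannot take $q=1$; see Remark~\ref{rq:gap}.

\subsection{Darwinian optimality of symmetric division}

We say that \emph{symmetric division is optimal} if $\Lambda=\lambda_*$. To decide whether this happens we use finite linear models. An \emph{$n$-type system} consists of traits $z_1,\dots,z_n\in\C$ and an $n\times n$ matrix $A$ with nonnegative off-diagonal entries such that
\begin{equation}\label{eq:types}
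F(z_j)-\sum_iA_{ij}z_i\in\overline\C\qquad\text{for all }j .
\end{equation}
In words, what a cell of type $j$ produces can be redistributed among the $n$ types, up to some waste. We write $\rho(A)$ for the largest real eigenvalue of $A$.

\begin{theo}\label{th:crit}
Let $\Lambda_1$ be the supremum of $\rho(A)$ over all type systems. Then $\Lambda_1$ is the smallest rate of a Lyapunov function of degree one, and $\lambda_*\le\Lambda\le\Lambda_1$. Moreover, exactly one of the following holds.
\begin{itemize}
\item[(a)] There is a concave Lyapunov function of degree one and rate $\lambda_*$. Then symmetric division is optimal.
\item[(b)] There is a type system with $\rho(A)>\lambda_*$. Then, for every $B$ and $z$, some rule satisfies $\lambda(R,z)>\lambda_*$.
\end{itemize}
\end{theo}

Hence symmetric division is optimal if and only if $\Lambda_1=\lambda_*$. The constraint on sizes may reduce the benefit of asymmetry, but never cancels it. Proposition~\ref{pr:gap} shows that the reduction is exponentially small when the types seldom convert into each other.

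\subsection{Two explicit cases}

The first case is that of components produced in fixed proportions of the new biomass. The second is that of a single component with arbitrary production and repair. There we normalize a bounded interval $\Omega$ to $(0,1)$ and set, with $f^\pm=\max(\pm f,0)$,
\[
a(c)=\alpha(c)-\frac{f^+(c)}{1-c}-\frac{f^-(c)}{c}.
\]
For $c_1<c_2$ such that $f(c_1)\ge0\ge f(c_2)$, we also set
\[
A(c_1,c_2)=\begin{pmatrix}\alpha(c_1)-k_1&k_2\\k_1&\alpha(c_2)-k_2\end{pmatrix},\qquad k_j=\frac{|f(c_j)|}{c_2-c_1}.
\]

\begin{theo}\label{th:explicit}\quad
\begin{itemize}
\item[(i)] Let $d\ge1$, $\alpha>0$ and $\sigma(c)=\alpha(c)c_*$. Then $\Lambda_1$ is the value at $c_*$ of the concave envelope of $\alpha$ on $\Omega$. So symmetric division is optimal if and only if $\alpha$ has an affine majorant that touches it at $c_*$.
\item[(ii)] Let $\Omega=(0,1)$. Then two types suffice:
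\[
\Lambda_1=\max\Big\{\sup_c a(c),\ \sup_{c_1,c_2}\rho\big(A(c_1,c_2)\big)\Big\}.
\]
\item[(iii)] Let $\Omega=(0,1)$. Suppose that $\alpha$ and $f$ are differentiable at $c_*$, that $f'(c_*)<0$, and that $(c-c_*)f(c)<0$ for $c\ne c_*$. Put $\beta=-\alpha'(c_*)/f'(c_*)$. Then symmetric division is optimal if and only if
\begin{equation}\label{eq:tangent}
\big(\alpha(c)-\lambda_*\big)\big(1+\beta(c-c_*)\big)+\beta f(c)\le0\qquad\text{for all }c\in\Omega.
\end{equation}
\end{itemize}
\end{theo}

The metabolism of \cite{LMA,MA} is case (i) with $d=1$, with $c_*=S$ the accumulation rate of the protein, and with a Hill growth law.

\begin{coro}\label{co:hill}
Let $\alpha(c)=(\lambda_0+\lambda_1c^k)/(1+c^k)$ and $\sigma=S\alpha$, where $k>1$ and $\lambda_0,\lambda_1\ge0$.
\begin{itemize}
\item[(i)] For a beneficial protein ($\lambda_1>\lambda_0$) and $\Omega=(0,\infty)$, symmetric division is optimal if and only if $S^k\ge k-1$.
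\item[(ii)] For a deleterious protein ($\lambda_1<\lambda_0$) and $\Omega=(0,m)$ with $S<m<\infty$, it is optimal if and only if $\alpha(m)\le\alpha(S)+\alpha'(S)(m-S)$. For $k=2$ this reads $S^2+2mS\le1$. If $\Omega=(0,\infty)$, it is never optimal.
\end{itemize}
\end{coro}

\subsection{Weak asymmetry}

Suppose now that $\alpha$ and $\sigma$ are $C^2$ and that the eigenvalues of $Df(c_*)$ have negative real parts. Let $K\subset\Omega$ be a compact neighborhood of $c_*$ that is forward invariant, is attracted by $c_*$, and on which $\alpha>0$. On $K$ we define
\[
g(c)=\exp\int_0^\infty\big(\alpha(\varphi_t(c))-\lambda_*\big)\,dt .
\]
Fix $\theta\in(0,1)$ and a continuous $v:\Omega\to\R^d$ with compact support in the interior of $K$. For small $\delta$, let $R_\delta$ be the rule whose daughters are
\[
\theta x\,\big(1,\ c+\delta(1-\theta)v(c)\big)\qquad\text{and}\qquad(1-\theta)x\,\big(1,\ c-\delta\theta v(c)\big).
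\]
Their compositions differ by $\delta v(c)$. Put $h(\theta)=-\theta\log\theta-(1-\theta)\log(1-\theta)$.

\begin{theo}\label{th:weak}
For every $B$ and every ancestor $z$ with composition in $K$, as $\delta\to0$,
\[
\lambda(R_\delta,z)=\lambda_*+\lambda_*\,\frac{\theta(1-\theta)}{2h(\theta)}\,\nabla^2g(c_*)\big[v(c_*),v(c_*)\big]\,\delta^2+o(\delta^2).
\]
\end{theo}

In contrast with \cite{CRS}, there is no first-order term. When $\sigma=\alpha c_*$, expanding the identity $f\cdot\nabla g=(\lambda_*-\alpha)g$ at $c_*$ gives $\nabla^2g(c_*)=\nabla^2\alpha(c_*)/(2\lambda_*)$. With $d=1$, $\theta=1/2$, $v(S)=2S$ and $\delta=a$, the gain is then $a^2S^2\alpha''(S)/(4\log2)$, as found in \cite{LMA,MA} for division at a fixed size. Local and global optimality are different: for a beneficial protein with $k=2$, symmetric division resists weak asymmetry as soon as $S>1/\sqrt3$, but is optimal only for $S\ge1$.

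\section{The optimal Malthusian parameter: proof of Theorem~\ref{th:opt}}\label{se:opt}

The upper bound is elementary. For the lower bound, we show that if $\lambda$ is not the rate of a Lyapunov function, then some finite deterministic life cycle grows faster than $\lambda$. We then imitate this cycle with a rule, for the given $B$.

\subsection{Upper bound and size control}

\begin{lemm}\label{lem:upper}
Let $H$ be a Lyapunov function of degree $q$ and rate $\lambda$. Then $H$ is continuous, $H(z+e)\ge H(z)$ for $e\in\overline\C$, and $1\le q\le\lambda/\lambda_*$. Moreover $\lambda(R,z)\le\lambda$ for all $R$ and $z$.
\end{lemm}

\begin{proof}
Monotonicity for $e\in\C$ follows from superadditivity. If $z'$ is close to $z$, then $z'-(1-\varepsilon)z$ and $(1+\varepsilon)z-z'$ belong to $\C$, so $(1-\varepsilon)^q\le H(z')/H(z)\le(1+\varepsilon)^q$. This gives continuity, and then monotonicity for $e\in\overline\C$. The inequality $2H(z)\le H(2z)$ gives $q\ge1$, and $\Phi_t(z_*)=e^{\lambda_*t}z_*$ gives $q\lambda_*\le\lambda$.

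Finally, $e^{-\lambda t}Z_t(H)$ does not increase along the flow, at divisions or at deaths. Hence $Z_t(D)\le e^{\lambda t}H(z)/\min_DH$ for every compact $D$.
\end{proof}

The last bound is pathwise. It therefore holds for any mechanism that conserves $z$ at division, including adders, sizers, random partitioning and rules with memory.

\begin{lemm}\label{lem:tight}
Suppose that all compositions remain in a compact set $K\subset\Omega$ on which $\alpha>0$, and that each daughter receives at least a fraction $\theta_0>0$ of the size of her mother. Then the exponential growth rates of $\E_z[N_t]$ and of the mean total size lie between $\lambda(R,z)$ and $\max(0,\lambda(R,z))$.
\end{lemm}

\begin{proof}
The lower bounds are clear. Let $V=x^{-1}+x^2\ge\max(1,x)$. For $c\in K$,
\[
\A V\le\Big(\frac{2B(x)}{\theta_0}-\min_K\alpha\Big)x^{-1}+\big(2\overline\alpha-\theta_0B(x)\big)x^2 .
\]
This is negative for small and for large $x$, so $\A V\le C\mathbf 1_D$ for some compact $D$. Dynkin's formula, localization and Fatou's lemma give $\E_z[Z_t(V)]\le V(z)+C\int_0^t\E_z[Z_s(D)]\,ds$.
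\end{proof}

For symmetric division started from $z_*$, we may take $K=\{c_*\}$. The total size is $e^{\lambda_*t}$, so the fitness is $\lambda_*$.

\subsection{Life cycles}

A \emph{plan} from $z$ is a finite rooted tree whose nodes $u$ carry traits $z_u\in\C$, with trait $z$ at the root. Each node is of one of three kinds:
\begin{itemize}
\item a growth node, with a duration $t_u>0$ and one child $u'$, such that $z_{u'}=\Phi_{t_u}(z_u)$;
\item a division node, with duration $t_u=0$ and two children $u',u''$, such that $z_u=z_{u'}+z_{u''}$;
\item a leaf, which is either \emph{abandoned} or \emph{marked}; a marked leaf must have a trait of the form $rz_*$.
\end{itemize}
For a marked leaf $i$, let $r_iz_*$ be its trait and $T_i$ the sum of the durations of its ancestors. Given $\lambda$, set
\[
\LL_\Pi(q)=\sum_{i\text{ marked}}r_i^q\,e^{-\lambda T_i}.
\]
A \emph{life cycle} is a plan from $z_*$. Life cycles can be concatenated, by replacing each marked leaf $r_iz_*$ of $\Pi$ with a copy of $\Pi'$ scaled by $r_i$. The result has transform $\LL_\Pi\LL_{\Pi'}$.

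\begin{lemm}\label{lem:value}
Let $q>0$. If $\LL_\Pi(q)\le1$ for every life cycle $\Pi$, then there is a Lyapunov function of degree $q$ and rate $\lambda$.
\end{lemm}

\begin{proof}
Let $H(z)$ be the supremum of $\LL_\Pi(q)$ over the plans from $z$. Scaling a plan shows homogeneity. Joining two plans under a division node shows superadditivity. Placing a growth node above a plan shows that $H(z)\ge e^{-\lambda t}H(\Phi_t(z))$. By assumption $H(z_*)=1$. For $z\in\C$ and small $\varepsilon$, both $z-\varepsilon z_*$ and $z_*-\varepsilon z$ are in $\C$. Therefore $\varepsilon^q\le H(z)\le\varepsilon^{-q}$.
\end{proof}

The life cycles that violate the hypothesis of this lemma depend on $q$, and may produce very small cells. The next lemma combines them into a single cycle that restores size.

\begin{lemm}\label{lem:cycle}
If $\lambda>0$ is not the rate of a Lyapunov function, there is a life cycle such that
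\begin{equation}\label{eq:lotka}
r_i>1\ \text{ for every marked leaf }i,\qquad\text{and}\qquad\sum_{i\text{ marked}}e^{-\lambda T_i}>1 .
\end{equation}
\end{lemm}

\begin{proof}
Put $Q=\lambda/\lambda_*$. For each $q\in[0,Q]$, some life cycle satisfies $\LL_\Pi(q)>1$. For $q>0$ this is Lemma~\ref{lem:value}, and for $q=0$ it suffices to divide $z_*$ into two halves. By compactness, there are $\Pi_1,\dots,\Pi_n$ with $\max_j\log\LL_{\Pi_j}>0$ on $[0,Q]$.

The functions $\log\LL_{\Pi_j}$ are convex. By the minimax theorem \cite{Sion}, if finitely many continuous convex functions on a compact interval have a positive maximum at every point, then some convex combination of them is positive everywhere. We may take its weights rational. Clearing denominators and concatenating, we get one life cycle $\Pi$ with $\LL_\Pi>1$ on $[0,Q]$.

Let $q_0$ minimize $\LL_\Pi$ on $[0,Q]$, and let $\mu=(\log\LL_\Pi)'(q_0)$. If $\mu>0$ then $q_0=0$, and if $\mu<0$ then $q_0=Q$. In all cases
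\begin{equation}\label{eq:slack}
-q_0\mu=Q\mu^- .
\end{equation}
Under the probability $r_i^{q_0}e^{-\lambda T_i}/\LL_\Pi(q_0)$ on the marked leaves, $\log r_i$ has mean $\mu$. Fix $\varepsilon>0$ with $\LL_\Pi(q_0)e^{-3Q\varepsilon}>1$. Concatenate $k$ copies of $\Pi$, and abandon the leaves for which $|\log r_i-k\mu|>k\varepsilon$. For large $k$, the weak law of large numbers shows that the remaining marked leaves satisfy
\[
\sum_ie^{-\lambda T_i}\ge\tfrac12\,\LL_\Pi(q_0)^k\,e^{-q_0k(\mu+\varepsilon)}.
\]
Let each of them grow for a further time $k(\mu^-+2\varepsilon)/\lambda_*$. All sizes are now at least $e^{k\varepsilon}>1$, and the sum has been multiplied by $e^{-Qk(\mu^-+2\varepsilon)}$. By \eqref{eq:slack} it is at least $\frac12(\LL_\Pi(q_0)e^{-3Q\varepsilon})^k$, which exceeds $1$ for large $k$.
\end{proof}

\subsection{From a life cycle to a division rule}

Cells do not choose when they divide, and they remember neither their age nor their position in a plan. We overcome the first difficulty by working at large sizes, where divisions are frequent and an unwanted one can be spent on a negligible bud. We overcome the second by dynamic programming.

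\begin{lemm}\label{lem:rule}
Let $\lambda>0$ and suppose that a life cycle satisfies \eqref{eq:lotka}. Then for every $B$ and every $z\in\C$ there is a rule with $\lambda(R,z)>\lambda$.
\end{lemm}

\begin{proof}
Since \eqref{eq:lotka} survives a small increase of $\lambda$, it is enough to obtain $\lambda(R,z)\ge\lambda$.

\emph{Step 1: choice of constants.} Multiply the trait of each node of depth $k$ by $\vartheta^k$, where $\vartheta<1$ is so close to $1$ that marked leaves keep a size larger than $1$. Then replace the trait of each marked leaf by $z_*$. The new traits, still denoted by $z_u$, satisfy $\Phi_{t_u}(z_u)-z_{u'}\in\C$ at growth nodes and $z_u-z_{u'}-z_{u''}\in\C$ at division nodes.

Let $N$ be the height of the tree, and fix $\varepsilon\in(0,1)$ with $(1-\varepsilon)^{3N}\sum_ie^{-\lambda T_i}>1$. As $\C$ is open, we can choose $\delta\in(0,1)$ such that $e^{-2\lambda\delta}\ge1-\varepsilon$ and such that, at growth nodes and at division nodes respectively,
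\begin{gather}
r\Phi_s(z_u)-z_{u'}\in\C\qquad\text{for }r\in[1-\delta,1],\ s\in[t_u,t_u+\delta],\label{eq:growth}\\
\Phi_s(z_u)-z_{u'}\in\C\quad\text{and}\quad\Phi_{s'}\big(\Phi_s(z_u)-z_{u'}\big)-z_{u''}\in\C\qquad\text{for }s,s'\in[0,\delta].\label{eq:division}
\end{gather}
Let $D_0\subset\C$ be a compact set containing all the $z_u$, the points $r\Phi_s(z_u)$ for inner nodes $u$, $r\in[1-\delta,1]$ and $0\le s\le t_u+\delta$, and the points $\Phi_{s'}(\Phi_s(z_u)-z_{u'})$ of \eqref{eq:division}.

Choose $L>1$ so large that $e^{-\delta B}\le\varepsilon$ on $LD_0$. Next choose $M$ such that a Poisson variable with mean $\max_ut_u\cdot\max_{LD_0}B$ exceeds $M$ with probability at most $\varepsilon$. Then choose $\eta\in(0,1)$ with $(1-\eta)^M\ge1-\delta$. Finally, fix $r_0\in(0,1)$ with $z-r_0z_*\in\C$, and put $D=LD_0\cup\{z,r_0z_*\}$.

\emph{Step 2: a Bellman operator.} We give a cell that divides with trait $\zeta$ finitely many options for its daughters $(\zeta_0,\zeta_1)$. It may \emph{bud}, producing $(\eta\zeta,(1-\eta)\zeta)$. It may also \emph{cut off} $e$, producing $(e,\zeta-e)$, where $e$ is $r_0z_*$ or one of the $Lz_u$, provided that $\zeta-e\in\C$. For measurable $w:\C\to[0,\infty]$, set
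\[
\T w(\zeta)=\mathbf 1_D(\zeta)\,\E_\zeta\Big[e^{-\lambda T}\max_{\text{options}}\big(w(\zeta_0)+w(\zeta_1)\big)\Big].
\]
Here $T$ is the division time of a cell born with trait $\zeta$, the options are those available at that time, and the integrand is zero if the cell never divides. Define
\[
w_0=0,\qquad w_{k+1}=\max\big(\mathbf 1_{\{Lz_*\}},\T w_k\big).
\]
Each $w_k$ is bounded and vanishes outside $D$. The sequence increases to a limit $W$. By monotone convergence $\T w_k\uparrow\T W$, and so $W\ge\T W$.

We claim that for every inner node $u$,
\begin{equation}\label{eq:step}
\T W(Lz_u)\ge(1-\varepsilon)^3e^{-\lambda t_u}\sum_{u'\text{ child of }u}W(Lz_{u'}).
\end{equation}
At a growth node, bud at each division up to time $t_u$ and follow the daughter $(1-\eta)\zeta$. With probability at least $(1-\varepsilon)^2$, there are at most $M$ such divisions and the next one occurs before $t_u+\delta$. On this event the lineage stays in $LD_0$, and by \eqref{eq:growth} it can cut off $Lz_{u'}$ at that next division. Iterating $W\ge\T W$ along the lineage gives \eqref{eq:step}.

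At a division node, with probability at least $1-\varepsilon$ the cell divides within time $\delta$, and it cuts off $Lz_{u'}$. With conditional probability at least $1-\varepsilon$, the other daughter divides within time $\delta$, and it cuts off $Lz_{u''}$. Both cuts are allowed by \eqref{eq:division}, and \eqref{eq:step} follows.

At marked leaves $W(Lz_u)=W(Lz_*)\ge1$. Induction on the tree, whose root is not a leaf, gives
\[
\T W(Lz_*)\ge(1-\varepsilon)^{3N}\sum_ie^{-\lambda T_i}>1 .
\]
Hence $\T w_k(Lz_*)\ge1$ for some $k\ge2$. The function $w=w_{k+1}$ then satisfies
\begin{equation}\label{eq:sub}
w=\T w_k\le\T w .
\end{equation}
We also have $w(z)>0$. Indeed, a cell born with trait $r_0z_*$ has a positive probability of first dividing at a size larger than $L$, so $w_2(r_0z_*)>0$. The ancestor has a positive probability of dividing early enough to cut off $r_0z_*$, so $w_3(z)>0$.

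\emph{Step 3: the rule.} Order the options, and let $R$ select at each trait the first one that maximizes $w(\zeta_0)+w(\zeta_1)$. This is a measurable rule. Let $b_\nu$ and $\zeta_\nu$ be the birth time and the birth trait of a cell $\nu$ in the resulting population. By \eqref{eq:sub} and the branching property, the sum of $e^{-\lambda b_\nu}w(\zeta_\nu)$ over any one generation has mean at least $w(z)$. Summing over generations,
\[
\E_z\Big[\sum_\nu e^{-\lambda b_\nu}\mathbf 1_D(\zeta_\nu)\Big]=\infty .
\]
For small $s_0>0$, the set $D'=\bigcup_{0\le s\le s_0}\Phi_s(D)$ is compact in $\C$. A cell born in $D$ remains undivided in $D'$ during time $s_0$ with a probability that is bounded below. Therefore $\int_0^\infty e^{-\lambda t}\E_z[Z_t(D')]\,dt=\infty$, and $\lambda(R,z)\ge\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:opt}]
Fix $B$ and $z$, and let $\Lambda'=\sup_R\lambda(R,z)$. By Lemma~\ref{lem:upper}, $\Lambda'$ is at most the rate of any Lyapunov function. It is finite because $H=x$ has rate $\overline\alpha$. By Lemmas~\ref{lem:cycle} and~\ref{lem:rule}, if $\lambda>0$ is not a rate, then $\Lambda'>\lambda$. No $\lambda<\lambda_*$ is a rate, so $\Lambda'\ge\lambda_*>0$. Taking $\lambda=\Lambda'$ now shows that $\Lambda'$ is a rate, hence the smallest one. The bounds on the degree are in Lemma~\ref{lem:upper}.
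\end{proof}

\section{Optimality of symmetric division}\label{se:crit}

We use the following consequences of the Perron--Frobenius theorem, for a matrix $A$ with nonnegative off-diagonal entries and a row vector $p$. If $p$ has positive entries and $pA\le\lambda p$, then $\rho(A)\le\lambda$. If $p\ge0$, $p\neq0$ and $pA\ge\lambda p$, then $\rho(A)\ge\lambda$.

\subsection{Type systems and proof of Theorem~\ref{th:crit}}

\begin{lemm}\label{lem:weakdual}
If there is a Lyapunov function $H$ of degree one and rate $\lambda$, then $\rho(A)\le\lambda$ for every type system.
\end{lemm}

\begin{proof}
Let $p_j=H(z_j)$. Being concave, $H$ is locally Lipschitz. By \eqref{eq:types}, monotonicity and superadditivity, as $\tau\downarrow0$,
\[
e^{\lambda\tau}p_j\ge H\big(z_j+\tau F(z_j)\big)+o(\tau)\ge p_j+\tau\sum_ip_iA_{ij}+o(\tau).
\]
Thus $pA\le\lambda p$.
\end{proof}

\begin{lemm}\label{lem:discrete}
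Let $\lambda>0$. If a life cycle satisfies $\LL_\Pi(1)>1$, then there is a type system with $\rho(A)>\lambda$.
\end{lemm}

\begin{proof}
After adding a short initial growth phase, we may assume that the root $o$ is a growth node. Choose $\varepsilon>0$ with $\sum_ir_ie^{-(\lambda+2\varepsilon)T_i}>1$. For each growth node $u$, put $\Delta_u=t_u/N$ and $z_{u,k}=\Phi_{k\Delta_u}(z_u)$. The types are the pairs $(u,k)$ with $0\le k<N$. Their traits lie in a fixed compact subset of $\C$, so for large $N$,
\begin{equation}\label{eq:euler}
F(z_{u,k})-\Big(\frac{z_{u,k+1}-z_{u,k}}{\Delta_u}-\varepsilon z_{u,k}\Big)\in\C .
\end{equation}
The endpoint $z_{u,N}$ is the sum of the traits of the growth nodes $u'$ and of the leaves that follow $u$ through division nodes only. In \eqref{eq:euler} we replace $z_{u,N}$ by $\sum_{u'}z_{u',0}+\sum_ir_iz_{o,0}$, where $i$ ranges over the marked leaves among these. Dropping the abandoned leaves preserves \eqref{eq:euler}. The expressions in parentheses then define the columns of a matrix $A$ that satisfies \eqref{eq:types}.

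Define $p\ge0$ backwards along the tree by
\[
p_{u,N}=\sum_{u'}p_{u',0}+\sum_ir_i,\qquad p_{u,k}=\frac{p_{u,k+1}}{1+(\lambda+2\varepsilon)\Delta_u}.
\]
As $N\to\infty$, $p_{o,0}$ tends to the sum of $r_ie^{-(\lambda+2\varepsilon)T_i}$ over all marked leaves, so $p_{o,0}\ge1$ for large $N$. It follows that
\[
(pA)_{u,k}\ge\frac{p_{u,k+1}-p_{u,k}}{\Delta_u}-\varepsilon p_{u,k}=(\lambda+\varepsilon)p_{u,k},
\]
and $\rho(A)\ge\lambda+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:crit}]
The single type $z_*$ gives $\Lambda_1\ge\lambda_*$. By Lemma~\ref{lem:weakdual}, $\Lambda_1$ is at most any rate of degree one; in particular $\Lambda_1\le\overline\alpha$. For $\lambda=\Lambda_1$, Lemma~\ref{lem:discrete} shows that $\LL_\Pi(1)\le1$ for every life cycle. By Lemma~\ref{lem:value}, $\Lambda_1$ is thus itself a rate of degree one. Hence $\lambda_*\le\Lambda\le\Lambda_1$.

Case (a) is $\Lambda_1=\lambda_*$, and it implies $\Lambda=\lambda_*$. Case (b) is $\Lambda_1>\lambda_*$. If we had $\Lambda=\lambda_*$ in this case, Theorem~\ref{th:opt} would give a Lyapunov function of rate $\lambda_*$ and degree $q\in[1,\Lambda/\lambda_*]=\{1\}$, a contradiction. So $\Lambda>\lambda_*$, and Theorem~\ref{th:opt} provides the rule.
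\end{proof}

\subsection{Proofs of the explicit criteria}

\begin{proof}[Proof of Theorem~\ref{th:explicit}]
(i) Here $F(z)=x\alpha(c)z_*$. Let $\gamma$ be the value of the concave envelope of $\alpha$ at $c_*$, and let $\ell\ge\alpha$ be affine with $\ell(c_*)=\gamma$. The function $H=x\ell(c)$ is linear in $z$ and positive, and $F\cdot\nabla H=x\alpha(c)\gamma\le\gamma H$. So $\Lambda_1\le\gamma$.

Conversely, write $c_*$ as a convex combination $\sum_j\mu_jc_j$. The traits $(1,c_j)$ and the matrix $A_{ij}=\mu_i\alpha(c_j)$ form a type system with $\rho(A)=\sum_j\mu_j\alpha(c_j)$. The supremum of these sums is $\gamma$.

(ii) Let $\lambda$ be the right-hand side of the formula. We have $F(1,c)=\alpha(c)(1,c)+f(c)(0,1)$. It follows that $F(1,c)-a(c)(1,c)$ is a nonnegative multiple of $(1,1)$ or of $(1,0)$. It also follows that the traits $(1,c_1),(1,c_2)$ and the matrix $A(c_1,c_2)$ satisfy \eqref{eq:types} with no waste. Thus $\Lambda_1\ge\lambda$.

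For the converse we construct a concave Lyapunov function of rate $\lambda$. For $s\in[0,1]$, let
\[
\ell_s(c)=(1-s)(1-c)+sc,\qquad\gamma_s(c)=\ell_s'(c)/\ell_s(c).
\]
The map $s\mapsto\gamma_s(c)$ increases from $-1/(1-c)$ to $1/c$. Since $a(c)\le\lambda$, the set
\[
\{s\in[0,1]:\ \alpha(c)+f(c)\gamma_s(c)\le\lambda\}
\]
is a nonempty interval $[s_-(c),s_+(c)]$. Moreover $s_-(c)=0$ if $f(c)\ge0$, and $s_+(c)=1$ if $f(c)\le0$.

We claim that $s_-(c_2)\le s_+(c_1)$ whenever $c_1<c_2$. Otherwise $f(c_1)>0>f(c_2)$, and some $s$ lies strictly between $s_+(c_1)$ and $s_-(c_2)$. Apply the linear form $x\ell_s(c)$ to the identities $F(z_j)=\sum_iA_{ij}z_i$, where $A=A(c_1,c_2)$. With $p_j=\ell_s(c_j)$ we get
\[
(pA)_j=p_j\big(\alpha(c_j)+f(c_j)\gamma_s(c_j)\big)>\lambda p_j .
\]
Hence $\rho(A)>\lambda$, which contradicts the definition of $\lambda$.

Therefore $s(c)=\inf_{c'\le c}s_+(c')$ is nonincreasing and lies in $[s_-(c),s_+(c)]$. Put
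\[
G(c)=\exp\int_{c_*}^c\gamma_{s(u)}(u)\,du .
\]
As $s(\cdot)$ is nonincreasing, $G(c')/G(c)\le\ell_{s(c)}(c')/\ell_{s(c)}(c)$ for all $c,c'$. So $G$ is an infimum of affine functions, and $H=xG(c)$ is concave.

Along a trajectory, $c$ is either constant, in which case $\alpha(c)=a(c)\le\lambda$, or has a nonvanishing derivative. In both cases $\frac{d}{dt}\log H\le\lambda$ almost everywhere, by the choice of $s(c)$. Thus $\Lambda_1\le\lambda$.

(iii) Suppose that $\Lambda_1=\lambda_*$, and let $s_*=s(c_*)$ in the construction above. For $c<c_*$ we have $s_-(c)=0\le s_*\le s_+(c)$. For $c>c_*$ we have $s_-(c)\le s_*\le1=s_+(c)$. Hence $\alpha+f\gamma_{s_*}\le\lambda_*$ on $\Omega$, with equality at $c_*$. Differentiating at $c_*$ gives $\gamma_{s_*}(c_*)=\beta$. So $\ell_{s_*}$ is a positive multiple of $1+\beta(c-c_*)$, and \eqref{eq:tangent} follows.

Conversely, assume \eqref{eq:tangent}. If $1+\beta(c-c_*)$ vanished at some $c\in\Omega$, then $(c-c_*)f(c)<0$ would give $\beta f(c)>0$, contrary to \eqref{eq:tangent}. So $H=x(1+\beta(c-c_*))$ is positive and linear, and \eqref{eq:tangent} says that it has rate $\lambda_*$.
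\end{proof}

\begin{proof}[Proof of Corollary~\ref{co:hill}]
By Theorem~\ref{th:explicit}\,(i), we must decide whether $\alpha$ lies below its tangent at $S$. The function $\alpha$ has a single inflection point. It therefore lies below this tangent if and only if it does so at the endpoint of $\Omega$ on the convex side.

In case (i) this means $\alpha(0)\le\alpha(S)-S\alpha'(S)$, that is, $S^k\ge k-1$. In case (ii) it is the stated inequality, which for $k=2$ reduces to $(m-S)(1-S^2-2mS)\ge0$. When $\Omega=(0,\infty)$, the tangent becomes negative while $\alpha$ does not.
\end{proof}

\begin{rema}
For $d\ge2$, linear Lyapunov functions no longer suffice, so Theorem~\ref{th:crit} is not a form of Jensen's inequality. On the unit disc, take $f(c)=-c+\omega(-c_2,c_1)$ and $\alpha=1+\varepsilon Q$, with $Q=c_1^2-2c_2^2$. A linear Lyapunov function of rate $\lambda_*=1$ must be proportional to $x$, by the first-order condition at $c_*=0$. This is impossible because $\sup\alpha>1$.

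Now the quadratic form $P(c)=\int_0^\infty(Q+\frac14\|\cdot\|^2)(\varphi_t(c))\,dt$ tends to $-\|c\|^2/8$ as $\omega\to\infty$, so it is concave for large $\omega$. The function $H=x(1+\varepsilon P)$ satisfies
\[
F\cdot\nabla H-H=x\big(-\varepsilon\|c\|^2/4+\varepsilon^2QP\big)\le0
\]
for small $\varepsilon$. Hence symmetric division is optimal, although $\alpha$ has a saddle at $c_*$.
\end{rema}

\subsection{The cost of keeping a viable size}

\begin{rema}\label{rq:gap}
The inequality $\Lambda\le\Lambda_1$ can be strict. Take $\Omega=(0,1)$, $\alpha(c)=1+(2c-1)^2$ and $\sigma=\alpha/2$. Then $\lambda_*=1$ and $\Lambda_1=2$. The function $H=y^{3/2}+(x-y)^{3/2}$ is superadditive. With $s=2\sqrt{c(1-c)}$, we find
\[
\frac{F\cdot\nabla H}{H}=\frac32\cdot\frac{2-s^2}{2-s}\le6-3\sqrt2 .
\]
Therefore $1<\Lambda\le6-3\sqrt2<2$.
\end{rema}

The loss is controlled by the rate at which the types convert into each other.

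\begin{prop}\label{pr:gap}
Consider an $n$-type system with $n\ge2$, $A$ irreducible and $\rho=\rho(A)>0$. Let $p$ and $\xi$ be positive left and right eigenvectors with $p\,\xi=1$, and put $J=\sum_{i\ne j}p_iA_{ij}\xi_j$. Then
\[
\Lambda\ge\rho-C\,\frac nJ\,e^{-\rho/J},
\]
where $C$ depends only on $F$, on a compact subset of $\C$ containing the $z_j$, and on a bound for the $|A_{jj}|$.
\end{prop}

\begin{proof}
Let $\tau=2e(n/J)e^{-\rho/J}$. Since $\rho\le\overline\alpha$, we may assume, by increasing $C$, that $\tau$ is small. Then $P=I+\tau A$ is nonnegative, with Perron root $\varrho=1+\tau\rho\le2$. Moreover $\Phi_\tau(z_j)-(1-C'\tau^2)\sum_iP_{ij}z_i\in\C$ for a suitable constant $C'$. If $H$ has rate $\Lambda$ and degree $q$, it follows that
\[
e^{\Lambda\tau}H(z_j)\ge(1-C'\tau^2)^q\sum_iP_{ij}^qH(z_i).
\]
The Markov chain with transitions $\pi(j,i)=p_iP_{ij}/(\varrho p_j)$ has invariant law $(p_j\xi_j)$. Let $\mathcal E$ be its entropy per step. We take logarithms, apply Jensen's inequality with weights $\pi(j,\cdot)$, and average over $j$. The terms in $H$ and $p$ cancel, which leaves
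\[
\Lambda\tau\ge q\log(1-C'\tau^2)+q(\log\varrho-\mathcal E)+\mathcal E .
\]
The stationary chain changes state with probability $u=\tau J/\varrho$. Hence $\mathcal E\le u\log(en/u)\le\tau\rho/\varrho\le\log\varrho$. As $1\le q\le\overline\alpha/\lambda_*$, we obtain $\Lambda\tau\ge\log\varrho-O(\tau^2)$, that is, $\Lambda\ge\rho-O(\tau)$.
\end{proof}

\section{Weak asymmetry: proof of Theorem~\ref{th:weak}}\label{se:weak}

At $\delta=0$ the size distribution may oscillate, so we do not use spectral perturbation theory. We build an approximate eigenfunction, whose degree is chosen to make division neutral at $c_*$, and correct it into a supersolution and a subsolution. For small $\delta$ all compositions remain in $K$. Below, $O(\cdot)$ and $o(\cdot)$ refer to $\delta\to0$ and are uniform in $x>0$ and $c\in K$.

\subsection{An approximate eigenfunction}

On $K$, the function $\varphi_t-c_*$ and its first two derivatives decay exponentially. Hence $g$ is $C^2$, $g(c_*)=1$ and $f\cdot\nabla g=(\lambda_*-\alpha)g$. Likewise
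\[
\psi(c)=\int_0^\infty\|\varphi_t(c)-c_*\|^2\,dt
\]
is $C^1$, satisfies $f\cdot\nabla\psi=-\|c-c_*\|^2$, and obeys $\mu\psi\le\frac12\|c-c_*\|^2$ for some $\mu\in(0,1]$. Set
\[
\Gamma(c)=\frac{\theta(1-\theta)}{2g(c)}\nabla^2g(c)[v(c),v(c)],\qquad\kappa=\frac{\Gamma(c_*)}{h(\theta)},\qquad q=1+\kappa\delta^2,\qquad G=x^qg(c).
\]
We must show that $\lambda(R_\delta,z)=q\lambda_*+o(\delta^2)$.

Let $z_0,z_1$ be the daughters of a cell of trait $z$. By Taylor's formula,
\[
\frac{G(z_0)+G(z_1)}{G(z)}=1+\delta^2\big(\Gamma(c)-\kappa h(\theta)\big)+o(\delta^2).
\]
Also $F\cdot\nabla G=(\lambda_*+\kappa\delta^2\alpha)G$. Therefore
\begin{equation}\label{eq:error}
|(\A-q\lambda_*)G|\le\delta^2\,(1+B)\big(\omega(c)+o(1)\big)G,
\end{equation}
where $\omega=|\kappa|\,|\alpha-\lambda_*|+|\Gamma-\Gamma(c_*)|$ is continuous and vanishes at $c_*$.

\subsection{Supersolution and subsolution}

\begin{lemm}\label{lem:corr}
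For each $\varepsilon>0$ there are $M,\eta>0$ such that, for small $\delta$, the function $U=(M\psi(c)+\eta x)G$ satisfies
\[
\delta^{-2}|(\A-q\lambda_*)G|+(\A-q\lambda_*)U\le3\varepsilon G-\mu U .
\]
\end{lemm}

\begin{proof}
For a smooth function $u$,
\[
(\A-q\lambda_*)(uG)=u\,(\A-q\lambda_*)G+G\,F\cdot\nabla u+B\sum_{i=0,1}G(z_i)\big(u(z_i)-u(z)\big).
\]
The ratios $G(z_i)/G(z)$ equal $\theta+O(\delta)$ and $1-\theta+O(\delta)$. Together with \eqref{eq:error}, this gives
\begin{align*}
G^{-1}(\A-q\lambda_*)(\psi G)&\le-\|c-c_*\|^2+O(\delta)(1+B),\\
G^{-1}(\A-q\lambda_*)(xG)&\le\overline\alpha x-2\theta(1-\theta)Bx+O(\delta)(1+B)x\\
&\le C_0-x-\theta(1-\theta)(1+B)x .
\end{align*}
The last inequality holds for small $\delta$, with $C_0>0$ independent of $\delta$, because $B(x)\to\infty$.

Take $\eta=\varepsilon/C_0$, and choose $x_1$ with $\eta\theta(1-\theta)x_1\ge1+\max_K\omega$. Let $B_1=\sup_{x\le x_1}(1+B)$. Since $\omega(c_*)=0$, there is $M$ such that $B_1\omega\le\varepsilon+\frac M2\|c-c_*\|^2$ on $K$. Divided by $G$, the left-hand side in the statement is at most
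\[
(1+B)\big(\omega+o(1)-\eta\theta(1-\theta)x\big)+\varepsilon-M\|c-c_*\|^2-\eta x .
\]
For small $\delta$, the first term is nonpositive if $x\ge x_1$, and is at most $2\varepsilon+\frac M2\|c-c_*\|^2$ if $x\le x_1$. The total is thus at most $3\varepsilon-\mu(M\psi+\eta x)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
Let $G^\pm=G\pm\delta^2U$ and $\lambda^\pm=q\lambda_*\pm3\varepsilon\delta^2$. As soon as $3\varepsilon\delta^2\le\mu$, Lemma~\ref{lem:corr} gives
\[
\A G^+\le\lambda^+G^+,\qquad\A G^-\ge\lambda^-G^- .
\]
On a finite time interval sizes are bounded, and so are $G^\pm$ and $\A G^\pm$. Dynkin's formula therefore applies and yields
\[
\E_z[Z_t(G^+)]\le e^{\lambda^+t}G^+(z),\qquad\E_z[Z_t(G^-)]\ge e^{\lambda^-t}G^-(z).
\]
Since $G^+$ is continuous and positive, $\lambda(R_\delta,z)\le\lambda^+$. The function $G^-$ is bounded above, and $G^-(z)>0$ for small $\delta$. So $\E_z[N_t]$ grows at least at rate $\lambda^->0$, and Lemma~\ref{lem:tight} gives $\lambda(R_\delta,z)\ge\lambda^-$. As $\varepsilon$ is arbitrary, the theorem follows.
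\end{proof}

\end{document}
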